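# Classical values of stabilizer-testing games from measurement-induced information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-qubit stabilizer state defines a nonlocal game whose classical bias $\beta=2p^*_{\rm cl}-1$ is the fidelity above which the game witnesses contextuality. Zhao *et al.* proved that $\beta<1$ implies $\beta\le 3/4$, and established exponential decay for certain lattice models. We determine $\log\beta$ up to a constant factor for every stabilizer state: $8^{-\nu}\le\beta\le(3/4)^{\nu/4}$, where $\nu$ is the largest increase in mutual information between two regions that Pauli measurements on the other qubits can produce. The proof also approximates $\log\beta$ to a constant factor in polynomial time. We then show that almost all stabilizer states have $\beta=2^{-n/2+O(\sqrt n)}$. This lowers the threshold fidelity per qubit from $0.885$, attained by cyclic cluster states, to the optimal value $1/\sqrt2$. Finally, we prove the conjectured exact classical value for cyclic cluster states.

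## I. Introduction

Perfect correlations between Pauli measurements can rule out any assignment of preexisting outcomes, as in Mermin's argument for the GHZ state [1]. Gühne, Tóth, Hyllus and Briegel combined all such correlations of a graph state into one Bell inequality [2]. In the corresponding stabilizer-testing game, players who measure a state of fidelity $\mathcal F$ to the target win with probability $(1+\mathcal F)/2$. They therefore beat all classical players exactly when $\mathcal F$ exceeds the classical bias $\beta=2p^*_{\rm cl}-1$.

Previous estimates of a vanishing bias concern particular families. Ref. [2] proved exponential decay for graphs assembled from many pieces joined by single edges. Zhao, Liew, Ho, Liu and Bulchandani [3] proved the general bound $p^*_{\rm cl}\le7/8$ for games with quantum advantage, and exponential decay for a class of two-dimensional CSS codes. For cyclic cluster states they found a threshold fidelity per qubit of about $0.885$ and conjectured an exact formula. Hart *et al.* [4] analyzed CSS games using Walsh–Hadamard spectra. Both approaches require estimating the nonlinearity of a Boolean function for each new family. They leave open which states have small bias, and how small the bias can be.

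We answer both questions. The first answer involves the measurement-induced information of Cheng *et al.* [5], which builds on the measurement-induced entanglement of Ref. [6]. The latter has previously been connected to quantum advantage in shallow circuits [7]. Our characterization is also related in spirit to the equivalence of analytic and slice rank for trilinear forms [8], although we do not use that theory.

Section II sets up the game. Section III proves the two-sided bound and applies it to quantum codes. Section IV finds the optimal fidelity threshold, and Section V settles the cyclic cluster conjecture. Two technical lemmas are proved in the Appendix.

## II. The stabilizer-testing game

Label Hermitian Pauli strings $\sigma_a$ by $a\in(\mathbb F_2^2)^n$, and let $\langle a,b\rangle\in\mathbb F_2$ equal one when $\sigma_a$ and $\sigma_b$ anticommute. A stabilizer group has the form $S=\{(-1)^{c(a)}\sigma_a:a\in L\}$ for a subspace $L\subseteq L^\perp$.

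**Definition 1** [2,3]. In the *stabilizer-testing game*, the referee draws $a\in L$ uniformly and sends $a_j$ to player $j$. Each player returns a sign without communicating. They win if the product of their signs is $(-1)^{c(a)}$.

A deterministic strategy consists of functions $f_j:\mathbb F_2^2\to\{\pm1\}$, so

$$
\beta=\max_{f_1,\dots,f_n}\mathbb E_{a\in L}F(a),\qquad F(a)=(-1)^{c(a)}\prod_jf_j(a_j).\tag{1}
$$

Unless stated otherwise, $S$ is the full stabilizer group of a state $\psi$, so that $L=L^\perp$. Negating one $f_j$ negates $F$. We may thus impose $f_j(0)=1$ and maximize the absolute value. Setting $A_j=\frac12\sum_Pf_j(P)\sigma_P$ gives

$$
\beta(\psi)=\max\big|\langle\psi|A_1\otimes\cdots\otimes A_n|\psi\rangle\big|,\qquad A_j\in\{\tfrac12(\mathbb 1\pm X\pm Y\pm Z)\}.\tag{2}
$$

**Lemma 1.**

(i) *The bias is invariant under local Cliffords, is multiplicative under tensor products, and equals one for $n\le2$.*

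(ii) *Every $n$-qubit stabilizer state has $\beta\ge2^{-n/2}$.*

(iii) *If a single-qubit Pauli measurement takes $\psi$ to $\psi'$, then $\beta(\psi)\ge\beta(\psi')/2$.*

*Proof.* (i) Local Cliffords permute the eight operators in Eq. (2), and that expression factorizes on product states. For a single qubit or a Bell pair, the first player's question determines $a$, so that player can supply the winning sign.

(ii) Every character of $L$ is a product of characters of the $a_j$, and hence a strategy. By Parseval's identity, one of the $2^n$ characters has correlation of modulus at least $2^{-n/2}$ with $(-1)^c$.

(iii) The measurement projector is an average of four of the eight operators, so substituting it for $A_j$ cannot increase the maximum in Eq. (2). After the substitution the maximum is $p\,\beta(\psi')$, where $p\ge1/2$ is the outcome probability. ∎

We use some standard facts about stabilizer states [9–11]. The entanglement entropy of a set $J$ of qubits, in bits, is

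$$
E(J)=|J|-\dim L_J,\tag{3}
$$

where $L_J$ consists of the labels in $L$ supported in $J$. Local Cliffords, computable in polynomial time, turn $\psi$ into a graph state, which we call a *graph form* of $\psi$. If its adjacency matrix is $\Gamma$, its labels have $X$ and $Z$ parts $(x,\Gamma x)$, and $E(J)=\operatorname{rank}\Gamma_{J,J^c}$ over $\mathbb F_2$. Measuring a qubit in the $Z$ basis deletes its vertex, up to Pauli corrections.

## III. Entanglement bounds on the classical value

### A. General bound from measurement-induced information

Large entanglement does not by itself force a small bias. Consider the graph formed by attaching $k$ paths of length two to a central vertex. Its leaves have entropy $k$. However, measuring $Z$ at the center leaves Bell pairs, so $\beta\ge1/2$ by Lemma 1. The relevant quantity is instead the following.

**Definition 2.** Choose disjoint sets $B,C$ of qubits and measure every other qubit in some Pauli basis, obtaining $\psi'$. The *maximal measurement-induced information* is

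$$
\nu(\psi)=\max\big[I_{\psi'}(B:C)-I_\psi(B:C)\big],
$$

where $I(B:C)=E(B)+E(C)-E(B\cup C)$ and the maximum runs over $B$, $C$ and the bases.

These entropies do not depend on the measurement outcomes.

**Theorem 1.** *Every stabilizer state satisfies*

$$
\frac12+\frac12\,8^{-\nu}\;\le\;p^*_{\rm cl}\;\le\;\frac12+\frac12\left(\frac34\right)^{\nu/4}.\tag{4}
$$

*Moreover, given generators of $S$, one can compute in polynomial time an integer $e\le\nu$ with $8^{-e}\le\beta\le(3/4)^{e/4}$. This determines $\log\beta$ to within a factor of $29$.*

We begin by expressing $\nu$ through matrix ranks. In a graph form, call disjoint sets $(B,C)$ a *linked pair* if $\Gamma_{BC}$ is square and invertible. The empty pair is allowed. The *weight* of the pair is $E(B\cup C)$.

**Lemma 2.** *The largest weight of a linked pair, over all graph forms of $\psi$, equals $\nu(\psi)$.*

*Proof.* A linked pair with $|B|=|C|=m$ has $E(B)=E(C)=m$, so $I_\psi(B:C)=2m-E(B\cup C)$. Measuring all other qubits in the $Z$ basis raises this to $2m$. The weight is therefore at most $\nu$.

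Conversely, fix regions and bases attaining $\nu$. Call a set of nonidentity Paulis on distinct qubits *free* if no nonempty product of them lies in $\pm S$. Take a maximal free subset of the measured observables. Once this subset is measured, all remaining qubits outside $B\cup C$ are in pure states. Changing their measurement bases does not affect the final state on $B\cup C$.

A free set extends to any new qubit, because two different Paulis that both destroyed freeness would yield anticommuting stabilizers. Extend our subset to all qubits and rotate each of its members to $Z$. Freeness now gives $L=\{(x,\Gamma x)\}$, with $\Gamma$ symmetric. Diagonal Cliffords remove the diagonal of $\Gamma$ and fix the signs. We have thus reached a graph form in which all measurements are in the $Z$ basis.

Now $I_{\psi'}(B:C)=2m$ with $m=\operatorname{rank}\Gamma_{BC}$. Choose a linked pair $B'\subseteq B$, $C'\subseteq C$ with $|B'|=m$. Monotonicity of mutual information gives

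$$
\nu=2m-I_\psi(B:C)\le2m-I_\psi(B':C')=E(B'\cup C').\qquad∎
$$

For the upper bound, define a product of single-qubit labels by

$$
u\star v=\begin{cases}0,&u=0\text{ or }v=0,\\ u,&u=v,\\ u+v,&\text{otherwise},\end{cases}
$$

and extend it to strings site by site. The next lemma uses the standard repeated Cauchy–Schwarz argument [12]. Unlike the derivative bounds of Ref. [3], it lets us differentiate along two subspaces of our choice.

**Lemma 3.** *For any stabilizer group, maximal or not, and any subspaces $U,V\subseteq L$,*

$$
\beta^4\le\Pr_{u\in U,\,v\in V}\big[u\star v\in L^\perp\big].
$$

*Proof.* Any real function $G$ on $L$ satisfies

$$
(\mathbb E\,G)^2\le\mathbb E_a\big(\mathbb E_uG(a+u)\big)^2=\mathbb E_{a,u}\,G(a)G(a+u).
$$

Apply this to an optimal $F$, square, use convexity, and apply it again along $V$. This gives

$$
\beta^4\le\mathbb E_{u,v}\,\mathbb E_a\,F(a)F(a+u)F(a+u+v)F(a+v).\tag{5}
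$$

The four factors of $f_j$ multiply to $1$ if $u_j,v_j$ are linearly dependent, and to $\prod_Pf_j(P)$ otherwise. Neither value depends on $a$.

The four signed stabilizers multiply to the identity, so the product of their signs is $\prod_j\epsilon(a_j,u_j,v_j)$. Here the scalar $\epsilon$ is defined on one qubit by

$$
\sigma_a\sigma_{a+u}\sigma_{a+u+v}\sigma_{a+v}=\epsilon(a,u,v)\mathbb 1.
$$

We claim that $\epsilon(a,u,v)=\epsilon(0,u,v)(-1)^{\langle a,u\star v\rangle}$. If $u$ or $v$ is zero, then $\epsilon=1$. If $u=v$, then $\epsilon=(-1)^{\langle a,u\rangle}$. For $(u,v)=(X,Y)$, the values at $a=\mathbb 1,X,Y,Z$ are $-i,i,i,-i$, as claimed. The other cases follow by relabeling the Paulis, which at most conjugates $\epsilon$.

The inner average in Eq. (5) is therefore $\pm\mathbb E_a(-1)^{\langle a,u\star v\rangle}$. It vanishes unless $u\star v\in L^\perp$. ∎

**Proposition 1.** *A linked pair of weight $e$ implies $\beta\le(3/4)^{e/4}$.*

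*Proof.* Put $Q=B\cup C$. Choose a set $K$ of $e$ vertices outside $Q$ such that $\Gamma_{QK}$ has independent columns. Define

$$
\begin{aligned}
U&=\{(x,\Gamma x):\operatorname{supp}x\subseteq K\cup B,\ (\Gamma x)_C=0\},\\
V&=\{(x,\Gamma x):\operatorname{supp}x\subseteq K\cup C,\ (\Gamma x)_B=0\}.
\end{aligned}
$$

Since $\Gamma_{BC}$ is invertible, each space is parametrized bijectively by $x_K\in\mathbb F_2^K$.

Every $u\in U$ vanishes on $C$, and every $v\in V$ vanishes on $B$. Hence $u\star v$ vanishes on $Q$. Outside $Q\cup K$, both strings contain only $\mathbb 1$ and $Z$, and so does $u\star v$.

Suppose that $u\star v=(y,\Gamma y)\in L$. Then $y$ is supported in $K$ and $\Gamma_{QK}y_K=0$, so $u\star v=0$. In particular, $u$ and $v$ cannot both have a nonzero $X$ part at any site of $K$. That event has probability $(3/4)^e$, and Lemma 3 applies. ∎

For the lower bound, we show that a linked pair which cannot be improved leaves a state that is easy to disentangle.

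**Proposition 2.** *One can find in polynomial time a linked pair of some weight $e$, with $Q=B\cup C$ of size at most $2e$, that has the following property. At most $2e$ single-qubit Pauli measurements outside $Q$ turn $\psi$ into a product of a state on $Q$ and states on one or two qubits.*

*Proof.* Fix a graph form and start from the empty pair. Whenever there are distinct $i,j\notin Q$ such that $(B\cup\{i\},C\cup\{j\})$ is linked and has greater weight, add them. Each step adds two vertices and at least one unit of weight. The process thus stops with $|Q|\le2e$, after polynomially many rank computations.

Let $R=Q^c$, and let $W$ be the space of restrictions to $R$ of labels in $L$. Write $W_i$ and $W_{ij}$ for its subspaces supported on $\{i\}$ and $\{i,j\}$. By Eq. (3),

$$
\dim W_{ij}=\dim L_{Q\cup\{i,j\}}-\dim L_Q=2+E(Q)-E(Q\cup\{i,j\}).\tag{6}
$$

Consider $i\in R$ with $W_i=0$. There is a unique $x$ supported in $B\cup\{i\}$ with $x_i=1$ and $(\Gamma x)_C=0$. Let $w$ be the restriction of $(x,\Gamma x)$ to $R$, which is nonzero at $i$.

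Any other site $j$ in the support of $w$ has $(\Gamma x)_j=1$. The matrix $\Gamma_{C\cup\{j\},B\cup\{i\}}$ then has trivial kernel, so the enlarged pair is linked. Since the process has stopped, Eq. (6) gives $\dim W_{ij}\ge2$.

At least one such $j$ has $\dim W_j<2$. Otherwise we could cancel all components of $w$ except the one at $i$, contradicting $W_i=0$. For this $j$, restriction from $W_{ij}$ to site $j$ is injective and hence bijective. Consequently

$$
W_{ij}=\{\phi(P)_i+P_j:P\in\mathbb F_2^2\}\quad\text{for a linear map }\phi\ne0.\tag{7}
$$

When $W_i=0$ and Eq. (7) holds, call $j$ a *partner* of $i$. We have shown that every $i\in R$ with $W_i=0$ has a partner. By Lemma 4 of the Appendix, this condition yields the required measurements. ∎

*Proof of Theorem 1.* The upper bounds follow from Lemma 2 and Proposition 1. For the pair in Proposition 2, Lemma 1 gives

$$
\beta\ge2^{-2e}\,2^{-|Q|/2}\ge8^{-e}\ge8^{-\nu}.\qquad∎
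$$

The upper bound in Eq. (4) is below $7/8$ for every $\nu\ge5$, and its exponent is within a factor of two of the best possible. Indeed, the four-cycle has $\beta=3/4$ [2], and two adjacent vertices form a linked pair of weight two. Thus $k$ copies have $\nu\ge2k$ and $\beta=(3/4)^k$.

### B. Asymptotic bounds and quantum codes

Theorem 1 immediately identifies the families with an asymptotically perfect difference in the sense of Ref. [3].

**Corollary 1.** *A family of stabilizer states has $p^*_{\rm cl}\to1/2$ if and only if $\nu\to\infty$. Its bias is exponentially small in $n$ if and only if $\nu=\Omega(n)$.*

Growing code distance is sufficient, with no assumption of locality, translation invariance or CSS structure.

**Corollary 2.** *Let $\psi$ be a stabilizer state in a quantum code of dimension at least two and distance $d\ge3$. Then $\beta(\psi)\le(3/4)^{d/16}$.*

*Proof.* Let $\Pi$ project onto a possible outcome of the measurements in Proposition 2. It acts on at most $2e$ qubits, and $\Pi\psi\propto\bigotimes_b\varphi_b$, with blocks of size at most $\max(2,2e)$.

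Suppose that $d>2e+\max(2,2e)$, and let $\chi$ be a normalized codeword orthogonal to $\psi$. By the Knill–Laflamme conditions, each positive operator $\Pi(\mathbb 1-|\varphi_b\rangle\langle\varphi_b|)\Pi$ has zero expectation in $\chi$, as it does in $\psi$. Thus $\Pi\chi$ is proportional to $\Pi\psi$. The same conditions say that these two vectors are orthogonal and have equal nonzero norm, a contradiction.

Since $d\ge3$, it follows that $d\le4e$, and Proposition 1 applies. ∎

Lemma 3 also covers games that query only the stabilizers of a codespace.

**Corollary 3.** *Suppose that $L$ contains $m$ triples $(a^{(k)},u^{(k)},v^{(k)})$, supported in $m$ disjoint regions, with $\langle a^{(k)},u^{(k)}\star v^{(k)}\rangle=1$. Then $\beta\le(3/4)^{m/4}$.*

*Proof.* For $u=\sum_k\xi_ku^{(k)}$ and $v=\sum_k\eta_kv^{(k)}$, we have $\langle a^{(k)},u\star v\rangle=\xi_k\eta_k$. All these products vanish with probability $(3/4)^m$. Apply Lemma 3. ∎

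The triples play the role of the all-versus-nothing triples of Ref. [13], and combining separated regions follows the idea of Ref. [14]. In a translation-invariant code in any dimension, one triple of bounded diameter gives $\beta=2^{-\Omega(n)}$. This includes the codes in Theorem 2 of Ref. [3], whose proof supplies two $X$ checks meeting in one qubit and a $Z$ check acting on that qubit.

## IV. Moment bounds for random stabilizer states

We next show that the exponential rate in Lemma 1(ii) is attained.

**Theorem 2.** *With probability at least $1-2^{-\sqrt n}$, a uniformly random $n$-qubit stabilizer state satisfies*

$$
2^{-n/2}\le\beta\le2^{-n/2+2\sqrt n+1}.
$$

We use the moment formula of Gross, Nezami and Walter [15]. Let $\Sigma_t$ be the set of $t$-dimensional subspaces $T\subseteq\mathbb F_2^t\oplus\mathbb F_2^t$ that contain the all-ones vector and whose elements have Hamming weights $|x|\equiv|y|\pmod4$. Put $r(T)=\sum_{(x,y)\in T}|x\rangle\langle y|$. For $n\ge t-1$,

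$$
\mathbb E_\psi\big(|\psi\rangle\langle\psi|\big)^{\otimes t}
=\frac{\sum_{T\in\Sigma_t}r(T)^{\otimes n}}{2^n\prod_{k=0}^{t-2}(2^n+2^k)},
\qquad|\Sigma_t|=\prod_{k=0}^{t-2}(2^k+1).\tag{8}
$$

*Proof of Theorem 2.* The lower bound always holds. The upper bound is trivial for $n\le19$, so assume $n\ge20$ and set $t=2\lceil\sqrt n\rceil\le n$.

Lemma 5 of the Appendix gives $|\operatorname{tr}(r(T)A^{\otimes t})|\le2^{t/2}$ for each operator $A$ in Eq. (2). The denominator in Eq. (8) is at least $2^{nt}$, and $|\Sigma_t|\le2^{t(t-1)/2}$. Each fixed strategy therefore satisfies

$$
\mathbb E_\psi\,\langle\psi|A_1\otimes\cdots\otimes A_n|\psi\rangle^t\le2^{t(t-1)/2}\,2^{-nt/2}.
$$

Conjugation by $S$ acts freely on the $8^n$ strategies and preserves their expectation in $\psi$. The maximum in Eq. (2) is thus attained at least $2^n$ times. Since $t$ is even, summing over strategies gives

$$
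\mathbb E\,\beta^t\le4^n\,2^{t(t-1)/2}\,2^{-nt/2}.
$$

By Markov's inequality, $\beta$ exceeds $2^{-n/2+2n/t+t/2}$ with probability at most $2^{-t/2}$. Finally, $2n/t+t/2\le2\sqrt n+1$ and $t/2\ge\sqrt n$. ∎

For any fixed $\varepsilon>1/\sqrt2$ and large $n$, fidelity $\varepsilon^n$ to almost any stabilizer state therefore witnesses contextuality. No stabilizer state permits this through its stabilizer-testing game when $\varepsilon\le1/\sqrt2$.

Mermin's parity game has the same exponential rate of classical bias [1]. Its winning probability, however, is reduced by overlap with the opposite-parity GHZ state [3], so fidelity alone guarantees a violation there only above $1/2$.

## V. Exact classical values for cyclic cluster states

Let $\lambda=1.76929\ldots$ and $\lambda_\pm$ be the roots of $z^3-2z-2$. Define

$$
\tilde T(a,b)=\begin{pmatrix}1&a&b\\1&0&0\\0&b&-a\end{pmatrix},\qquad M=\tilde T(1,1).
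$$

Section IV of Ref. [3] shows that the cyclic cluster state $C_n$ satisfies

$$
\lambda^n+\lambda_+^n+\lambda_-^n=\operatorname{tr}M^n\le2^n\beta(C_n)\le\max_{a_j,b_j=\pm1}\Big|\operatorname{tr}\prod_{j=1}^n\tilde T(a_j,b_j)\Big|.\tag{9}
$$

That work bounds the maximum by $3\lambda^n$. It also verifies by exhaustive search that the lower bound is exact for $5\le n\le16$, and conjectures this for all $n\ge5$. We prove the remaining cases.

**Theorem 3.** *For $n\ge17$, and hence for all $n\ge5$,*

$$
p^*_{\rm cl}(C_n)=\frac12+\frac{\lambda^n+\lambda_+^n+\lambda_-^n}{2^{n+1}}.
$$

Since $\tilde T(a,b)=\operatorname{diag}(1,1,ab)\,M\operatorname{diag}(1,a,b)$, every trace in Eq. (9) is the trace of a product

$$
\Omega=MD_{n-1}\cdots MD_0,\qquad D_j=\operatorname{diag}(1,\pm1,\pm1).
$$

The key is that any nontrivial sign reduces the leading eigenvalue by a fixed fraction.

**Proposition 3.** *If $n\ge17$ and some $D_j\ne\mathbb 1$, every real eigenvalue $\Lambda$ of $\Omega$ satisfies $|\Lambda|\le0.952\lambda^n$.*

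*Proof.* For $y=(p,q,r)$, let $\kappa_k(y)$ be the sum of the $k$ largest absolute values of its entries, and put $\kappa=(\kappa_1,\kappa_2,\kappa_3)$. We have $My=(p+q+r,\,p,\,q-r)$ and

$$
|p+q+r|+|q-r|=\max(|p+2q|,|p+2r|).
$$

Checking each entry, each pair of entries and their total gives $\kappa(My)\le N\kappa(y)$ entrywise. If $y$ has entries of both signs, then $|p+q+r|\le\kappa_2(y)$, and the same check gives $\kappa(My)\le N'\kappa(y)$. Here

$$
N=\begin{pmatrix}0&0&1\\1&0&1\\0&2&0\end{pmatrix},\qquad
N'=\begin{pmatrix}0&1&0\\1&1&0\\0&2&0\end{pmatrix}.
$$

The positive vector $h=(2,\lambda^2,2\lambda)$ satisfies

$$
Nh=\lambda h,\qquad N'h=\lambda h-(2\lambda-\lambda^2)(1,1,0).
$$

Also $N^8(1,1,0)=(40,64,72)\ge20h$. Using $2\lambda-\lambda^2>0.408$ and $\lambda^9<170$, we obtain $N^8N'h\le0.952\lambda^9h$. Hence

$$
N^{n-1}N'h\le0.952\lambda^nh.\tag{10}
$$

Take a real eigenvector $y_0$ for $\Lambda$. Extend the $D_j$ periodically and set $y_{j+1}=MD_jy_j$, so that $y_{j+n}=\Lambda y_j$.

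If some $D_jy_j$ has entries of both signs, then $|\Lambda|\kappa(y_j)\le N^{n-1}N'\kappa(y_j)$. Choose the least $s>0$ with $\kappa(y_j)\le sh$. Applying Eq. (10) at a coordinate where equality holds proves the claim.

Otherwise $D_jy_j=\pm z_j$ for every $j$, where $z_j$ is the entrywise absolute value of $y_j$. These vectors evolve by $(p,q,r)\mapsto(p+q+r,\,p,\,|q-r|)$. After two steps their entries are in nonincreasing order. By periodicity this holds at every step, so $z_{j+1}=Mz_j$.

Thus $|\Lambda|$ is an eigenvalue of $M^n$. If it exceeded $0.952\lambda^n$, every $z_j$ would be proportional to the positive eigenvector $(\lambda^2+\lambda,\lambda+1,1)$. Both $y_j$ and $D_jy_j$ would then equal $\pm z_j$. This forces every $D_j=\mathbb 1$, contrary to assumption. ∎

*Proof of Theorem 3.* Since $|\lambda_\pm|=\sqrt{2/\lambda}<0.61\lambda$, we have $\operatorname{tr}M^n>0.99\lambda^n$. It suffices to show that $|\operatorname{tr}\Omega|<0.99\lambda^n$ whenever some $D_j\ne\mathbb 1$.

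Order the eigenvalues of $\Omega$ so that $|\Lambda_1|\ge|\Lambda_2|\ge|\Lambda_3|$. Their product has modulus $2^n$, so $|\Lambda_3|\le2^{n/3}<0.004\lambda^n$.

The norm $\|y\|^2=p^2+\frac32(q^2+r^2)$ is preserved by each $D_j$, and

$$
\|M^{-1}y\|^2=q^2+\tfrac34(p-q)^2+\tfrac34r^2\le1.61\|y\|^2.
$$

The difference of the two sides is $0.86p^2+1.5pq+0.665q^2+1.665r^2$, which is positive definite. It follows that $|\Lambda_3|\ge1.61^{-n/2}$, and therefore

$$
|\Lambda_1\Lambda_2|\le(2\sqrt{1.61})^n<0.811^n\lambda^{2n}<0.029\lambda^{2n}.
$$

Put $\xi=|\Lambda_1|/\lambda^n$. If $\xi\le0.3$, then $|\operatorname{tr}\Omega|\le0.9\lambda^n$. Otherwise $|\Lambda_2|<|\Lambda_1|$, so $\Lambda_1$ is real and Proposition 3 gives $\xi\le0.952$. On this range,

$$
\frac{|\operatorname{tr}\Omega|}{\lambda^n}\le\xi+\frac{0.029}{\xi}+0.004<0.987.\qquad∎
$$

## VI. Conclusion

For every stabilizer state, the logarithm of the fidelity threshold is fixed up to a constant factor by how much mutual information local Pauli measurements can create. Typical states attain the optimal threshold of $1/\sqrt2$ per qubit, and the classical value of the cyclic cluster game is now known for all $n$.

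Several questions remain. We have not found the optimal constants in Theorem 1, and for games on codespaces we give only a sufficient condition for small bias. Random stabilizer states also lack geometrically local generators, so it would be useful to know how closely local families can approach $1/\sqrt2$. Finally, resolving a fidelity $\mathcal F$ by playing the game takes at least of order $\mathcal F^{-2}$ rounds, which limits how near to these thresholds a large experiment can operate.

## Appendix: Proofs of lemmas

We use the notation $W,W_i,W_{ij}$ and the notion of a partner from Proposition 2. Labels on $R$ are extended by zero on $Q$. Eq. (7) implies $W_j=\ker\phi$.

**Lemma 4.** *Consider a stabilizer state on $Q\sqcup R$ in which every $i\in R$ with $W_i=0$ has a partner. At most $2E(Q)$ single-qubit Pauli measurements in $R$ leave $R$ in a product of pure states on one or two qubits.*

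*Proof.* Keep measured qubits in $R$, and update $L$ and $W$ after each step. A stabilizer survives a step if it commutes with the measured Paulis.

Suppose we measure all nonidentity factors of some $w\in W\setminus L$. There is a label $q+w\in L$ with $q$ supported in $Q$, and $q\notin L$. This label survives and $w$ joins $L$, so $q$ joins $L_Q$. All earlier elements of $L_Q$ survive as well. Hence $E(Q)$ drops by at least one.

It remains to show that, until $R$ has the desired form, we can choose such a $w$ on at most two qubits while preserving the hypothesis.

*Case 1: some $i$ has a partner $j$ with $W_{ij}\not\subseteq L$.* The vectors outside $\ker\phi$ span $\mathbb F_2^2$. We can therefore choose $w=\phi(P)_i+P_j\notin L$ with $\phi(P)\ne0$. Measure its two factors. At each of the sites $l=i,j$, the measured Pauli lies outside the old $W_l$.

Afterwards $W_i$ and $W_j$ are nonzero, and every other nonzero $W_k$ remains nonzero. Consider $k\notin\{i,j\}$ that had $W_k=0$, with partner $l$ and map $\phi_k$.

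- If $l\notin\{i,j\}$, the old $W_{kl}$ survives. Either $W_k$ becomes nonzero or $l$ remains a partner.
- If $l\in\{i,j\}$, let $P'$ be the Pauli measured there. The label $\phi_k(P')_k+P'_l$ survives, so $\phi_k(P')$ joins $W_k$. It is nonzero because $P'$ lay outside $W_l=\ker\phi_k$.

The hypothesis is thus preserved.

*Case 2: every $i$ and each of its partners $j$ have $W_{ij}\subseteq L$.* Each such pair has two independent stabilizers, so it is in a pure state. That state is entangled because $W_i=0$, and hence $W_j=0$ too. Every qubit $k$ outside these pairs has $W_k\ne0$.

If some $W_k$ contains a Pauli outside $L$, measure it. The pairs are unaffected and the hypothesis persists. If none does, every such qubit is pure, and we are done. ∎

The next proof strengthens its claim to one about stabilizer projectors, a device suggested by the treatment of stabilizer fidelity in Ref. [16].

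**Lemma 5.** *For $T\in\Sigma_t$ and $A=\frac12(\mathbb 1\pm X\pm Y\pm Z)$, we have $|\operatorname{tr}(r(T)A^{\otimes t})|\le2^{t/2}$.*

*Proof.* Since $\operatorname{tr}A^2=2$, the two-qubit vector

$$
|\alpha\rangle=2^{-1/2}\sum_{x,y}\langle y|A|x\rangle\,|x,y\rangle
$$

is normalized. Since $|\operatorname{tr}(A\sigma_P)|=1$ for all $P$, its squared overlap with each Bell state is $1/4$.

Let $H\subseteq(\mathbb F_2^2)^t$ be a subspace that is self-orthogonal under the ordinary dot product. The operators $X^h,Z^h$ for $h\in H$ commute. Let $\Pi_H$ project onto their joint $+1$ eigenspace. We claim that

$$
\langle\alpha|^{\otimes t}\,\Pi_H\,|\alpha\rangle^{\otimes t}\le1/|H|.\tag{11}
$$

We use induction on $t$, the case $t=0$ being trivial. Let $H'\subseteq H$ consist of the vectors vanishing on the last pair of coordinates, and let $\ell\le2$ be its codimension. Complete a basis of $H'$ to one of $H$ by $h_1,\dots,h_\ell$, and write $h_i'$ for their restrictions to the first $t-1$ pairs.

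Then $\Pi_H=\Pi_{H'}\Pi'$, where $\Pi'$ imposes $X^{h_i}=Z^{h_i}=1$. Taking the expectation of $\Pi'$ in $\alpha$ on the last pair gives an operator $O$ that commutes with $\Pi_{H'}$. It suffices to prove $O\le2^{-\ell}\mathbb 1$. This is immediate for $\ell=0$, and two cases remain.

*Case 1: the last components of the $h_i$ can be chosen to be distinct unit vectors.* This always holds when $\ell=2$. Self-orthogonality gives $h_i'\cdot h_j'=\delta_{ij}$, so $X^{h_i'},Z^{h_i'}$ are the Pauli operators of $\ell$ virtual qubits. The projector $\Pi'$ places these in Bell pairs with $\ell$ qubits of the last pair. Hence $O$ acts on the virtual qubits as $2^{-\ell}\rho^{\mathsf T}$, where $\rho$ is the corresponding reduced state of $\alpha$. The bound follows.

*Case 2: $\ell=1$ and the last component is $11$.* Now $X^{h_1'}$ and $Z^{h_1'}$ commute. Let $\Pi_s$ be their joint eigenprojectors. Then $\Pi'=\sum_s\Pi_s\otimes|\Phi_s\rangle\langle\Phi_s|$, where $\Phi_s$ is the Bell state with matching eigenvalues. Thus $O=\mathbb 1/4\le\mathbb 1/2$.

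This proves Eq. (11). Finally, the identity $|x+x'|\equiv|x|+|x'|-2\,x\cdot x'\pmod4$ shows that every $T\in\Sigma_t$ is self-orthogonal. Group its coordinates into pairs $(x_i,y_i)$. Since $\dim T=t$, the projector $\Pi_T$ has rank one, with range spanned by the normalized uniform superposition $|T\rangle$ over $T$. Therefore

$$
|\operatorname{tr}(r(T)A^{\otimes t})|=2^t\,\big|\langle T|\alpha^{\otimes t}\rangle\big|\le2^{t/2}.\qquad∎
$$
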